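# Exact and uncomputable thresholds for core-halo instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lloyd showed that two stable subsystems become unstable or underdamped once their coupling outweighs their internal damping. This paper finds the best possible form of that criterion for networks of many subsystems, and the point at which no best criterion can be computed. For every network without triangles, the joint threshold for instability and oscillation is exactly the largest eigenvalue of an explicit matrix. For every network without a four-spoke wheel minor, such as a core coupled to a tree-like halo, the instability threshold is the value of a semidefinite program. For a single core coupled to a bipartite halo, the eigenvalue locates the threshold to within a factor $2^{1/4}$, but there is a constant $c>1$ such that no algorithm locates it to within a factor $c$.

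---

May showed that a large random network loses stability when its interactions become too strong [1]. Lloyd proved a deterministic counterpart for a system divided into two parts [2]. His criterion uses only the total squared magnitudes of the couplings within and between the parts, and its matrix inequality is of a Cauchy-Schwarz type studied in [3]. Most networks have more than two parts. Given these magnitudes for every subsystem and every link, when is instability unavoidable?

Several results bear on this question. An inequality of Ando and Lin [4] gives a sufficient condition in terms of the chromatic number of the network, and Coutinho and Spier [5] improve this to the vector chromatic number. The magnitudes compatible with stability form the completely positive semidefinite cone of Laurent and Piovesan [6], who determined it for cycles and bipartite networks. The standard semidefinite relaxation of this cone is exact precisely when the network has no odd cycle of length five or more [7]. For unrestricted networks, membership is undecidable, by MIP\* = RE [8] and the conic description of quantum correlations [9].

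This paper gives exact thresholds for two large families of networks that contain long odd cycles. It then shows that a single subsystem separates the exactly solvable from the uncomputable. All proofs are in the supplementary material.

*Interactions, damping and the exact threshold*

Linearize $d\vec x/dt=g(\vec x,t)$ about a solution, and set
$$G=(\nabla g^\dagger+\nabla g)/2,\qquad \tilde G=(\nabla g^\dagger-\nabla g)/2 .$$
As in [2], the system is *stable* if $G$ is negative definite. It is *unstable* if $G$ has a positive eigenvalue, so that some perturbation grows. For symmetric gradients this is ordinary exponential instability, while in general the growth may be transient. Call the system *$\gamma$-damped* if
$$|v^\dagger\tilde Gv|\le-\gamma\,v^\dagger Gv\quad\text{for all complex }v. \tag{1}$$
This says that it is not unstable and that its degree of underdamping is at most $\gamma$. For $\gamma=\infty$ we ignore $\tilde G$ and ask only that $G\preceq0$.

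Divide the variables into $N$ subsystems of arbitrary sizes. Let $A_i$ be the diagonal blocks of $G$, assumed negative definite. Let $C_{ij}$ and $\tilde C_{ij}$ be the off-diagonal blocks of $G$ and $\tilde G$. The *strengths* of the system are
$$w_{ii}={\rm tr}\,A_i^2,\qquad w_{ij}={\rm tr}\,C_{ij}^\dagger C_{ij},\qquad \tilde w_{ij}={\rm tr}\,\tilde C_{ij}^\dagger\tilde C_{ij}. \tag{2}$$
The *network* links $i$ and $j$ when $w_{ij}$ or $\tilde w_{ij}$ is nonzero. Define
$$M_{ij}=\frac{\max(w_{ij},\,\tilde w_{ij}/\gamma^2)}{\sqrt{w_{ii}w_{jj}}}\quad(i\ne j),\qquad M_{ii}=0, \tag{3}$$
and let $\rho$ be the largest eigenvalue of $M$. Let $\theta_i\ge1$ be the least number of groups into which the neighbours of $i$ can be split with no link inside a group.

*Theorem 1:* Let $0<\gamma\le\infty$.

(1a) If the matrix $M_{ij}/\sqrt{\theta_i\theta_j}$ has an eigenvalue above 1, then no system with these strengths is $\gamma$-damped.

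(1b) If $\rho\le1$, then some system with these strengths is $\gamma$-damped.

In particular, on a network without triangles, the strengths force instability or underdamping beyond $\gamma$ **if and only if** $\rho>1$.

For $N=2$ this gives theorems 1 and 2 of [2]. For larger $N$ the two mechanisms reinforce each other. Suppose a core has one purely Hermitian link and one purely anti-Hermitian link, each with $M_{ij}=0.8$. Neither mechanism reaches its threshold alone, but $\rho=0.8\sqrt2>1$.

The gain over earlier criteria can be polynomial in $N$. Take $\gamma=\infty$ and a triangle-free network of degree $D$, with $w_{ii}=1$ and $w_{ij}=s$ on every link. Theorem 1 puts the threshold at exactly $s=1/D$. The bounds of [4,5] follow from the fact that $w$ is nonnegative and positive semidefinite. That test detects nothing until $s>1/|\lambda_{\min}|$, where $\lambda_{\min}$ is the least adjacency eigenvalue. On Alon's triangle-free graphs [10], this is too large by a factor of order $N^{1/3}$.

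For $\gamma=\infty$, theorem 1 is the block-matrix extension of the theorem of Drew, Johnson and Loewy on completely positive matrices [11]. It carries the result of [6] from cycles to all triangle-free networks. Rosenfeld's theorem on almost orthogonal lines [12] is an analogue for rank. Triangles cannot be allowed in the last assertion: if $-G$ is the $3\times3$ all-ones matrix, then $\rho=2$ and the system is not unstable.

*Cores with tree-like halos*

From here on $\gamma=\infty$. Call $w$ *realizable* if it is the strength matrix of a system that is not unstable. Multiplying all couplings by $t$ replaces $w$ by $w(t)$, whose off-diagonal entries are $t^2w_{ij}$. The *instability threshold* is
$$t_*(w)=\sup\{t:\ w(t)\text{ is realizable}\}. \tag{4}$$
Above $t_*$ every system is unstable. Below $t_*$ some system is stable, because $sG+(1-s)\bigoplus_iA_i$ is negative definite when $G\preceq0$ and $0\le s<1$. Theorem 1 gives
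$$\rho^{-1/2}\le t_*\le\big(\max_i\theta_i\big)^{1/2}\rho^{-1/2}. \tag{5}$$

A core coupled to every member of a halo forms a triangle with each link of the halo, so (5) is no longer an equality. Many such networks can still be solved. A matrix is *completely positive* if it is a sum of matrices $zz^T$ with $z\ge0$ entrywise. Such strengths are realized by a system of independent modes, each using at most one variable from each subsystem. The *four-spoke wheel* is a 4-cycle together with a vertex joined to all of it.

*Theorem 2:* If the network has no four-spoke wheel minor, then $w$ is realizable if and only if it is completely positive. In this case $t_*^2$ is the value of a semidefinite program with $O(N)$ blocks of size at most four. The equivalence fails for the four-spoke wheel itself.

The theorem covers all series-parallel networks, and in particular a core coupled to any forest. The networks it covers form the largest minor-closed family in which independent scalar modes attain every realizable strength.

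*Cores with bipartite halos*

Now let the network consist of one core and a bipartite halo. Without the core, theorem 1 gives $t_*$ exactly. With the core, every $\theta_i$ is at most 2, so $2^{1/4}\rho^{-1/2}$ is within a factor $2^{1/4}$ of $t_*$. It is natural to look for a sequence of sharper criteria that closes this gap. No such computable sequence exists.

An *instability test* is an algorithm that reads a rational strength matrix and may or may not accept it. It is allowed to run forever. The test is *sound* if it never accepts a realizable matrix.

*Theorem 3:* There is an absolute constant $\epsilon>0$ with the following property. No sound instability test accepts every rational $w$ that has $t_*(w)<1-\epsilon$ and whose network is a single core with a bipartite halo. Consequently no algorithm approximates $t_*$ on these networks to within a factor $1+\epsilon/2$.

Searching for a proof in a sound formal system is an instability test. So every such system misses some core-halo network whose instability is unavoidable, even though its couplings exceed the threshold by a fixed margin.

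These networks are 3-colourable and contain no four mutually interacting subsystems, so theorems 1 and 3 meet with no gap in either chromatic number or clique size. The encoding in [9] needs a separate group of subsystems for each question of a game. Here two groups carry all the questions, and the core forces them to act on a common space. The proof uses the constant-question form of MIP\* = RE [13,14]. It does not give a numerical value for $\epsilon$.

*Conclusion*

How much coupling a network can tolerate depends sharply on its short cycles. Without triangles, one eigenvalue gives the exact threshold for instability and oscillation together. A core with a tree-like halo requires a small semidefinite program. A core with a bipartite halo has a threshold that is easy to estimate and impossible to compute. A complete classification of the networks between theorems 2 and 3 remains open.

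---

## Supplementary material

Throughout, $\|\cdot\|$ is the Frobenius norm. We allow complex gradients. This loses nothing: splitting each variable into real and imaginary parts, and dividing the gradient by $\sqrt2$, gives a real system with the same strengths and the same damping properties.

We use the following standard correspondence. A matrix $w$ with positive diagonal is realizable if and only if
$$w_{ij}={\rm tr}\,P_iP_j\quad\text{for some positive semidefinite matrices }P_1,\dots,P_N. \tag{S1}$$
If $-G$ has blocks $V_i^\dagger V_j$, take $P_i=V_iV_i^\dagger$. Conversely, take $V_i$ to be $P_i^{1/2}$ restricted to the range of $P_i$. Diagonal matrices $P_i$ give the completely positive matrices, and direct sums show that sums of matrices of the form (S1) have the same form.

*Proof of theorem 1:*

(1a) Suppose that the system is $\gamma$-damped. Then $X^\pm=-G\pm i\tilde G/\gamma$ are both positive semidefinite, with $X^\pm=-G$ when $\gamma=\infty$. Write their blocks as $X^\pm_{jk}=(V_j^\pm)^\dagger V_k^\pm$, and let $\Pi_j^\pm$ project onto the range of $V_j^\pm$. Set
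$$V_j=\frac1{\sqrt2}\begin{pmatrix}V_j^+\\ V_j^-\end{pmatrix},\qquad \Pi_j=\Pi_j^+\oplus\Pi_j^-,\qquad \Sigma=1\oplus(-1),\qquad P_j=V_jV_j^\dagger .$$
Then $V_j^\dagger V_j=-A_j$, $V_j^\dagger V_k=-C_{jk}$ and $V_j^\dagger\Sigma V_k=i\tilde C_{jk}/\gamma$ for $j\ne k$. In particular $\|P_j\|^2=w_{jj}$.

Each $\Pi_j$ commutes with $\Sigma$, and $\Pi_jP_j=P_j$. For $S=1$ or $S=\Sigma$, the Cauchy-Schwarz inequality therefore gives
$$\|V_i^\dagger SV_j\|^2={\rm tr}(P_iSP_jS)={\rm tr}\big[(P_i\Pi_jS)(P_j\Pi_iS)\big]\le\|P_i\Pi_j\|\,\|P_j\Pi_i\|. \tag{S2}$$

If $j\ne k$ are not linked, then $X^\pm_{jk}=0$, so $\Pi_j\Pi_k=0$. The neighbours of $i$ fall into $\theta_i$ groups with no internal links. Hence $\sum_{j\sim i}\Pi_j\preceq\theta_i1$, and
$$\sum_{j\sim i}\|P_i\Pi_j\|^2={\rm tr}\Big(P_i^2\sum_{j\sim i}\Pi_j\Big)\le\theta_iw_{ii}. \tag{S3}$$

For linked $i,j$ put $q_{ij}=\|P_i\Pi_j\|^2/(\theta_iw_{ii})$. Equation (S2) says that $M_{ij}/\sqrt{\theta_i\theta_j}\le\sqrt{q_{ij}q_{ji}}$, and (S3) says that $\sum_jq_{ij}\le1$. For any real vector $z$,
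$$\sum_{i,j}\frac{M_{ij}z_iz_j}{\sqrt{\theta_i\theta_j}}\le\sum_i\sum_{j\sim i}\frac{q_{ij}z_i^2+q_{ji}z_j^2}{2}\le\sum_iz_i^2 .$$
So no eigenvalue exceeds 1.

(1b) Suppose $\rho\le1$. Taking a Perron vector on each connected component gives $z>0$ with $Mz\le z$. Put
$$q_{ij}=M_{ij}z_j/z_i,\qquad h_{ij}=\sqrt{w_{ii}q_{ij}} .$$
Then $\sum_jh_{ij}^2\le w_{ii}$, and $h_{ij}h_{ji}=m_{ij}^2$, where $m_{ij}=\max(\sqrt{w_{ij}},\sqrt{\tilde w_{ij}}/\gamma)$.

For each link $ij$, give one new variable to $i$ and one to $j$. Let $u_\pm=\sqrt{w_{ij}}\pm\sqrt{\tilde w_{ij}}/\gamma$, so that $|u_+|+|u_-|=2m_{ij}$. On these two variables define
$$X^\pm=\begin{pmatrix}|u_\pm|h_{ij}/m_{ij}&u_\pm\\ u_\pm&|u_\pm|h_{ji}/m_{ij}\end{pmatrix}.$$
Both matrices have nonnegative diagonal and zero determinant, so both are positive semidefinite. Take $G=-(X^++X^-)/2$ and, for finite $\gamma$, $\tilde G=i\gamma(X^+-X^-)/2$.

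This mode satisfies (1). It has the prescribed link strengths, and the diagonal entries of $G$ are $-h_{ij}$ and $-h_{ji}$. Take the direct sum over all links. Wherever $\sum_jh_{ij}^2<w_{ii}$, add one uncoupled damped variable to make up the difference. The resulting system is $\gamma$-damped and has the required strengths.

Without triangles every $\theta_i$ equals 1, which gives the last assertion. ∎

*Proof of theorem 2:*

*Step 1: cutting up the network.* The network has a tree decomposition whose bags have at most four vertices, with any two bags sharing at most two. This is a standard consequence of Tutte's theorem [15] that every 3-connected graph on at least five vertices has an edge whose contraction leaves it 3-connected.

Indeed, such a graph contracts to a 3-connected graph on five vertices, which contains the four-spoke wheel. So our network either has at most four vertices, or has a smallest separating set of size at most two. Split it there, and add an edge across the separating set if that set has two vertices. Both pieces are minors of the network. By induction they have decompositions of the required kind, which we join at bags containing the separating set. There are $O(N)$ bags.

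*Step 2: cutting up the system.* Let $X=-G\succeq0$. As in [16], we can write $X=\sum_cX^c$ with each $X^c\succeq0$ supported on the subsystems in bag $c$. To see this, take a leaf bag $c$ and let $L$ be the vertices lying in no other bag. Subtract $X^c=X_{\cdot L}X_{LL}^{+}X_{L\cdot}$, where $+$ denotes the pseudoinverse. The remainder is a Schur complement, so it is positive semidefinite. Each of its nonzero blocks lies in one of the other bags. Now repeat.

Define real symmetric $N\times N$ matrices
$$Z^{cd}_{ij}={\rm Re}\,{\rm tr}\,(X^c_{ij}X^d_{ji}),\qquad\text{so that}\qquad w=\sum_{c,d}Z^{cd}.$$
Each $Z^{cd}$ is supported on $c\cap d$. It is positive semidefinite, because $z^TZ^{cd}z={\rm tr}(DX^cDX^d)\ge0$ for $D=\bigoplus_iz_i1$. The matrices $Z^{cc}$ also have nonnegative entries.

*Step 3: removing negative entries.* For a pair $e=\{i,j\}$, let $Z^e$ be the sum of all $Z^{cd}$ with $c\ne d$ and $c\cap d=e$. Cross terms with $|c\cap d|\le1$ are nonnegative and diagonal. Thus
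$$w_{ij}=Z^e_{ij}+\sigma_e,\qquad \sigma_e=\sum_{c\supseteq e}Z^{cc}_{ij}.$$
If $Z^e_{ij}\ge0$, keep $Z^e$ as a separate term. Otherwise $\sigma_e>0$, since $w_{ij}\ge0$. In that case share $Z^e$ among the bags containing $e$, adding the fraction $\lambda_c=Z^{cc}_{ij}/\sigma_e$ of it to $Z^{cc}$. This preserves positive semidefiniteness, changes the $ij$ entry to $\lambda_cw_{ij}\ge0$, and changes no other off-diagonal entry.

After doing this for every pair, and absorbing the separate terms into bags that contain them, we have
$$w=\sum_cZ^c,\qquad Z^c\succeq0,\quad Z^c\ge0\text{ entrywise},\quad Z^c\text{ supported on }c. \tag{S4}$$
A nonnegative positive semidefinite matrix of size at most four is completely positive [17]. So realizability implies (S4), which implies complete positivity, which implies realizability. Since $w(t)$ is affine in $t^2$, maximizing $t^2$ subject to (S4) for $w(t)$ is a semidefinite program.

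*Step 4: the wheel.* The following is a variant of the pentagon example in [18]. With Pauli matrices $\sigma_x,\sigma_z$, take
$$P_{1,2}=\tfrac12(1\pm\sigma_z),\qquad P_{3,4}=\tfrac12(1\pm\sigma_x),\qquad P_5=\tfrac12\big(1+(\sigma_x+\sigma_z)/\sqrt2\big).$$
The matrix (S1) vanishes exactly at the pairs 12 and 34, so its network is the wheel. Suppose it is a sum of matrices $zz^T$ with $z\ge0$. Each $z$ obeys $z_1z_2=z_3z_4=0$ and the linear relations among the $P_i$:
$$z_1+z_2=z_3+z_4=k,\qquad 2z_5=k+(z_1-z_2+z_3-z_4)/\sqrt2 .$$
If $z_2z_4>0$, these give $2z_5=k(1-\sqrt2)<0$. Hence $w_{24}=0$, whereas ${\rm tr}\,P_2P_4=1/2$. ∎

*Proof of theorem 3:*

We use the following result of Natarajan and Zhang [13], in the form recorded in [14, Theorem 3.2]. There is a constant $n$, and a computable map from Turing machines to two-player games with questions $x,y\in\{1,\dots,n\}$ and answers $a,b\in\{1,\dots,k\}$, where $k$ depends on the machine. Call $(x,a,y,b)$ *losing* if the questions $x,y$ can be asked and the answers $a,b$ are then rejected.

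- If the machine halts, the game has a perfect finite-dimensional synchronous strategy. Restricting to one matrix summand, there are projective measurements $\{R^x_a\}_a$ on some $\mathbb C^d$ with ${\rm tr}\,R^x_aR^y_b=0$ for all losing $(x,a,y,b)$.
- If it does not halt, no finite-dimensional entangled strategy wins with probability above $1/2$.

*Step 1: a rigid model.* We start from a rank-one perturbation with interlacing spectra, whose rigidity is classical. The idea of imposing relations on projections through their pairwise traces appears in [19].

Let $\alpha_x=2x/n$ and $\beta_y=(2y+1)/n$. Define rational numbers $\mu_x$ by
$$\frac{\prod_y(\zeta-\beta_y)}{\prod_x(\zeta-\alpha_x)}=1-\sum_x\frac{\mu_x}{\zeta-\alpha_x}.$$
Interlacing gives $\mu_x>0$, and expanding at infinity gives $\sum_x\mu_x=1$.

Let $e_x^\circ$ be the coordinate projections on $\mathbb R^n$, and let $c^\circ$ project onto the unit vector $(\sqrt{\mu_x})_x$. The matrix $\sum_x\alpha_xe_x^\circ+c^\circ$ has characteristic polynomial $\prod_y(\zeta-\beta_y)$. Writing $f_y^\circ$ for its rank-one eigenprojections,
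$$c^\circ=\sum_y\beta_yf_y^\circ-\sum_x\alpha_xe_x^\circ,\qquad \sum_xe_x^\circ=\sum_yf_y^\circ=1. \tag{S5}$$
The eigenvector for $\beta_y$ has entries proportional to $\sqrt{\mu_x}/(\beta_y-\alpha_x)$. It follows that ${\rm tr}\,c^\circ e_x^\circ=\mu_x$ and
$$\nu_y:={\rm tr}\,c^\circ f_y^\circ=\Big(\sum_x\frac{\mu_x}{(\beta_y-\alpha_x)^2}\Big)^{-1},\qquad \pi_{xy}:={\rm tr}\,e_x^\circ f_y^\circ=\frac{\mu_x\nu_y}{(\beta_y-\alpha_x)^2}.$$
These numbers are positive and rational. The eigenvalue equations for the two sums in (S5) also give
$$\sum_x\frac{\mu_x}{\beta_y-\alpha_x}=1\quad\text{for each }y,\qquad \sum_y\frac{\nu_y}{\beta_y-\alpha_x}=1\quad\text{for each }x. \tag{S6}$$

*Step 2: the network.* Given a game, take a core $0$, left subsystems $(x,a)$ and right subsystems $[y,b]$, so that $N=2nk+1$. Link the core to everything. Link $(x,a)$ to $[y,b]$ unless $(x,a,y,b)$ is losing. Let $\mathcal K$ be the bounded rational polytope of nonnegative symmetric matrices that vanish on unlinked pairs and satisfy, for all $x,y$,
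$$w_{00}=1,\qquad\sum_aw_{(x,a)(x,a)}=1,\qquad\sum_bw_{[y,b][y,b]}=1,$$
$$\sum_aw_{0(x,a)}=\mu_x,\qquad\sum_bw_{0[y,b]}=\nu_y,\qquad\sum_{a,b}w_{(x,a)[y,b]}=\pi_{xy}. \tag{S7}$$

If the machine halts, then $\mathcal K$ contains a matrix of the form (S1). Assign to the subsystems $0$, $(x,a)$ and $[y,b]$ the matrices
$$c^\circ\otimes1/\sqrt d,\qquad e_x^\circ\otimes R^x_a/\sqrt d,\qquad f_y^\circ\otimes R^y_b/\sqrt d .$$
The next step is a converse that is uniform in the game and in the dimensions.

*Step 3: rigidity.* **Claim.** *There is a rational $\delta\in(0,1)$, depending only on $n$, with this property. If a realizable $w$ vanishes on unlinked pairs and satisfies each equation in (S7) to within $\delta$, then the game can be won with probability above $1/2$.*

Suppose not. Then there is a sequence of games of value at most $1/2$, with representations (S1) by matrices $P_0,P_{xa},Q_{yb}$, whose errors in (S7) tend to zero. We suppress the sequence index, and write $Y\approx Y'$ when $\|Y-Y'\|\to0$.

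The $P_{xa}$ have mutually orthogonal ranges, and so do the $Q_{yb}$. Let $E_{xa}$ and $F_{yb}$ project onto these ranges. Write $P_x,E_x$ for sums over $a$, and $Q_y,F_y$ for sums over $b$. Put $K=\sum_xP_x$.

By (S7), the inner products among $P_0,P_x,Q_y$ converge to those among $c^\circ,e_x^\circ,f_y^\circ$. So (S5) gives
$$\|K\|^2\to n,\qquad K\approx\sum_yQ_y,\qquad P_0\approx\sum_y\beta_yQ_y-\sum_x\alpha_xP_x .$$
In particular $E_xK=KE_x=P_x$ and $F_yK\approx Q_y\approx KF_y$.

Let $\mathcal A$ be the universal unital C\*-algebra generated by two families $\{e_x\}$ and $\{f_y\}$, each consisting of $n$ mutually orthogonal projections. For $z\in\mathcal A$, let $\hat z$ be its image under $e_x\mapsto E_x$, $f_y\mapsto F_y$. Then $\hat zK\approx K\hat z$. This holds for the generators, hence for polynomials, and hence for every $z$ by norm density.

Since $\mathcal A$ is separable, the states $z\mapsto{\rm tr}(K\hat zK)/\|K\|^2$ converge along a subsequence. Approximate commutation with $K$ makes the limit $\tau$ a trace. Let $\mathcal M$ be the von Neumann algebra of its GNS representation, on which $\tau$ is a faithful normal trace. We have $\|\hat zK\|^2\to n\tau(z^\dagger z)$, and so
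$$z=0\text{ in }\mathcal M\quad\Longrightarrow\quad\hat zK\approx0. \tag{S8}$$
Also $\tau(e_x)=\tau(f_y)=1/n$ and $\tau(e_xf_y)=\pi_{xy}/n$. By faithfulness, $\sum_xe_x=\sum_yf_y=1$ in $\mathcal M$.

Put $a=\sum_x\alpha_xe_x$, $b=\sum_y\beta_yf_y$ and $c=b-a$, so that $\hat cK\approx P_0$. For any $z\in\mathcal A$,
$$n\,\tau(z^\dagger cz)=\lim{\rm tr}(K\hat z^\dagger P_0\hat z)\ge0 .$$
Thus $c\ge0$ in $\mathcal M$. This is where the core enters.

Under the trace, every product of at most three generators reduces to $0$, $e_x$, $f_y$ or $e_xf_y$, since two of any three cyclically arranged letters are adjacent and belong to the same family. The first three moments of $c$ therefore agree with those of the model:
$$\tau(c)=\tau(c^2)=\tau(c^3)=1/n .$$
Hence the positive element $c(1-c)^2$ has trace zero. So in $\mathcal M$, $c$ is a projection of trace $1/n$.

Next, $cf_y=(\beta_y-a)f_y$, and $\beta_y-a$ is invertible in $\mathcal M$. Therefore
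$$f_y=(\beta_y-a)^{-1}cf_y .$$
The right support of $cf_y$ is thus $f_y$. Its left support is a subprojection of $c$ with the same trace $1/n$, and so equals $c$. Multiplying the last equation by $c$ shows that $c(\beta_y-a)^{-1}c-c$ annihilates the range of $cf_y$, and hence vanishes:
$$\sum_x\frac{ce_xc}{\beta_y-\alpha_x}=c\qquad\text{for all }y .$$
The Cauchy matrix $1/(\beta_y-\alpha_x)$ is invertible, so (S6) gives $ce_xc=\mu_xc$. The same argument, starting from $ce_x=(b-\alpha_x)e_x$, gives $cf_yc=\nu_yc$.

We now build a strategy. With $\phi_\mu(t)=\max(t,\mu)^{-1/2}$, define elements of $\mathcal A$ by
$$r_x=e_xc\,\phi_{\mu_x}(ce_xc),\qquad s_y=f_yc\,\phi_{\nu_y}(cf_yc).$$
They are contractions, since $t\phi_\mu(t)^2\le1$ for $t\ge0$. In $\mathcal M$ they equal $e_xc/\sqrt{\mu_x}$ and $f_yc/\sqrt{\nu_y}$. Hence, in $\mathcal M$,
$$r_xcs_y^\dagger=\frac{e_xcf_y}{\sqrt{\mu_x\nu_y}}=\frac{(\beta_y-\alpha_x)e_xf_y}{\sqrt{\mu_x\nu_y}}=\pm\frac{e_xf_y}{\sqrt{\pi_{xy}}} .$$
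By (S8) and approximate commutation with $K$,
$$\hat r_xP_0\hat s_y^\dagger\approx\pm P_xF_y/\sqrt{\pi_{xy}}, \tag{S9}$$
and the squared norm of the right side tends to $n\tau(e_xf_y)/\pi_{xy}=1$.

Regard $P_0/\|P_0\|$ as a bipartite pure state in the space of matrices. The first player acts by left multiplication, with measurement operators $\hat r_x^\dagger E_{xa}\hat r_x$. The second acts by right multiplication, with $\hat s_y^\dagger F_{yb}\hat s_y$. Each family sums to at most the identity, and we assign the remainder to any fixed answer. On questions $x,y$ the players win with probability at least
$$\|P_0\|^{-2}\sum_{(a,b)\text{ not losing}}\big\|E_{xa}\,\hat r_xP_0\hat s_y^\dagger\,F_{yb}\big\|^2. \tag{S10}$$

The map $Y\mapsto\sum_{(a,b)\text{ not losing}}E_{xa}YF_{yb}$ is an orthogonal projection on the space of matrices. It fixes $P_xF_y$, because $P_{xa}F_{yb}=0$ for losing answers. By (S9), the quantity (S10) tends to 1 for each of the $n^2$ pairs of questions. This contradicts the bound $1/2$ and proves the claim.

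*Step 4: the reduction.* Put $\epsilon=\delta/16$ and $h=\delta/(4N^2)$. The numbers $n$ and $\delta$ are fixed constants, so they can be built into an algorithm.

For $w\in\mathcal K$, form $w'$ by rounding every entry up to a multiple of $h$ and then adding $Nh$ to the diagonal. Zero off-diagonal entries stay zero. The set $\mathcal L$ of all such $w'$ is finite, and it can be computed from the game by linear programming. Each member is rational, has positive diagonal, and satisfies (S7) to within $2N^2h=\delta/2$.

If the machine halts, take $w\in\mathcal K$ of the form (S1), as in step 2. The difference $w'-w$ is nonnegative and diagonally dominant, and hence completely positive. So $w'\in\mathcal L$ is realizable, and a sound test does not accept it.

If the machine does not halt, every $w'\in\mathcal L$ has $t_*(w')<1-\epsilon$. Otherwise $w'(1-2\epsilon)$ would be realizable. The off-diagonal sums in (S7) are at most 2 for $w'$, so this scaling changes each by at most $8\epsilon=\delta/2$. The claim would then give a strategy winning with probability above $1/2$.

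A test of the kind excluded by the theorem would therefore accept all members of $\mathcal L$ exactly when the machine does not halt. Non-halting would be recursively enumerable, which is false.

Finally, suppose an algorithm returns $t$ within a factor $1+\epsilon/2$ of $t_*$. Accept when $(1+\epsilon/2)t<1$. This test is sound. It accepts whenever $t_*<1-\epsilon$, since $(1+\epsilon/2)^2(1-\epsilon)<1$. No such test exists, so no such algorithm exists. ∎
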